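\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Concavity of weighted marginals via Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brunn--Minkowski inequality, Pr\'ekopa's theorem, rotationally invariant measures, trace inequality.}

\begin{abstract}
We give a short proof of the concavity principle of Cordero-Erausquin and Eskenazis for marginals with rotationally invariant weights. All the analysis is done on the Euclidean unit ball and involves neither the weight nor the exponent. The weight is then recovered by integrating over the radius, and the exponent by a rescaling. The dimensional Brunn--Minkowski inequality and the B-inequality for these weights are consequences of the argument and are not used in it.
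\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concavity principles and their weighted versions}

Brunn's principle says that the volumes of the parallel sections $\Omega_t=\{x\in\R^n:(t,x)\in\Omega\}$ of a convex body $\Omega\subseteq\R^{n+1}$, raised to the power $1/n$, depend concavely on $t$ as long as the sections are nonempty. Its functional form is contained in the inequalities of Borell \cite{Bor75} and Brascamp--Lieb \cite{BL76}. There the volume is replaced by the integral over $\Omega_t$ of the $\beta$-th power of a nonnegative concave function, and the exponent becomes $1/(\beta+n)$. The limit $\beta\to\infty$ is Pr\'ekopa's theorem \cite{Pre73}: if $F:\R\times\R^k\to\R_+$ is log-concave, then so is $t\mapsto\int_{\R^k}F(t,z)\diff z$.

With a weight in place of Lebesgue measure, these dimensional exponents are lost in general. Cordero-Erausquin and Eskenazis showed that central symmetry restores them for a large class of rotationally invariant weights, which need not be log-concave.

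\begin{theorem}[{\cite[Theorem~1]{CE25}}]\label{thm:main}
Let $\diff\mu(x)=e^{-w(|x|)}\diff x$ on $\R^n$, where $w:[0,\infty)\to(-\infty,\infty]$ is nondecreasing and $s\mapsto w(e^s)$ is convex on $\R$. Suppose that a convex set $\Omega\subseteq\R^{n+1}$ and a concave function $\Phi:\Omega\to\R_+$ are both invariant under $(t,x)\mapsto(t,-x)$. If $\beta>0$ and
\[
\varphi(t)\eqdef\bigg(\int_{\Omega_t}\Phi(t,x)^\beta\diff\mu(x)\bigg)^{\frac1{\beta+n}}
\]
is finite for all $t$, then $\varphi$ is concave on its support.
\end{theorem}

Taking $\Phi\equiv1$ and $\beta\to0$ gives, for symmetric convex bodies $K,L\subseteq\R^n$,
\begin{equation}\label{eq:dimBM}
\forall\ \lambda\in(0,1),\qquad \mu\big((1-\lambda)K+\lambda L\big)^{1/n}\geq(1-\lambda)\mu(K)^{1/n}+\lambda\mu(L)^{1/n}.
\end{equation}
This inequality is due to Eskenazis and Moschidis \cite{EM21} for the Gaussian measure, and to Cordero-Erausquin and Rotem \cite{CR23} for all the measures above.

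We know of two earlier proofs of Theorem~\ref{thm:main} in this generality. The original one computes $\varphi''$ by following the moving boundary of $\Omega_t$ through its Gauss map and applying Reilly's formula. It bounds the result using the weighted Poincar\'e inequality of \cite{CR23}, and ends with several rounds of approximation. Later, Malliaris, Melbourne, Roberto and Roysdon \cite{MMRR25} found a general way to lift inequalities from sets to functions, which derives Theorem~\ref{thm:main}, and more, from \eqref{eq:dimBM}. Their deduction is elementary, but it leaves the difficulty in \eqref{eq:dimBM}. The proof of \eqref{eq:dimBM} in \cite{CR23} again needs the second variation of the measure of a convex body and Reilly's formula \cite{KM18,KL21}. It also needs the same weighted Poincar\'e inequality, which in turn rests on a boundary Poincar\'e inequality of Kolesnikov and Milman \cite{KM18}.

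The proof given here uses none of these results. Besides calculus and basic convexity, it relies only on Pr\'ekopa's theorem and on the solvability of the Neumann problem in a ball.

\subsection{A log-concavity principle for dilated weights}

We shall deduce Theorem~\ref{thm:main} from a version of Pr\'ekopa's theorem in which the weight may be dilated as $t$ varies.

\begin{theorem}\label{thm:log}
Let $\mu$ be as in Theorem~\ref{thm:main}. Let $f:\R^{n+1}\to\R_+$ be log-concave with every $f(t,\cdot)$ even, and let $c:I\to(0,\infty)$ be log-concave on an interval $I$. If
\[
A(t)\eqdef c(t)^n\int_{\R^n}f\big(t,c(t)x\big)\diff\mu(x)
\]
is finite on $I$, then $A$ is log-concave on $I$.
\end{theorem}

Theorem~\ref{thm:main} follows from the case of an affine function $c$. The advantage of Theorem~\ref{thm:log} is that it passes from the level sets of the weight to the weight itself. It is therefore enough to prove it when $\mu$ is Lebesgue measure on the unit ball, where the second derivative takes a few lines to estimate.

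\subsection*{Structure of the paper}
Section~\ref{sec:ball} recalls the $L_2$ method on the ball and proves a trace inequality. Section~\ref{sec:marg} uses it to treat marginals over balls, and Section~\ref{sec:proof} deduces both theorems. Section~\ref{sec:last}, which is not needed for the proof, recovers the log-concavity principle of \cite{CE25} and discusses the symmetry assumption.

\subsection*{Related work}
Each of our steps has a precedent; the contribution of this note is the reduction to the ball, which allows them to be combined in their simplest forms. Inequality \eqref{eq:harm} and its proof are those of Xia and Xiong \cite{XX19}, from their work on Steklov eigenvalues, specialized to the ball and with a drift added (see \cite{DDMZ20} for their method in the presence of a drift). For odd vector fields, Lemma~\ref{lem:trace} is also a limiting case of \cite[Theorem~4]{CR23}. The computation in Section~\ref{sec:marg} follows the $L_2$ proof of Pr\'ekopa's theorem \cite{Cor05,CK12}, treats dilations as in \cite[Section~5]{CE25}, and uses the idea from \cite{EM21} of adding a quadratic to the solution of the Neumann problem. Integration over level sets or mixtures was used to transfer B-type inequalities in \cite{Sar16,ENT18,CR23}. The final rescaling is a functional form of the classical homogeneity argument, which Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ17} used to derive dimensional inequalities from the log-Brunn--Minkowski inequality.

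A proof of the latter inequality was recently presented in the preprint \cite{OAI26}. It implies Proposition~\ref{prop:ball} for indicator functions, but it is a much stronger statement and we do not use it. For the Gaussian measure, see also \cite{AL25} for an entropic proof of Theorem~\ref{thm:main}, and \cite{MNT26} for Brunn--Minkowski inequalities with different covariance matrices.

\section{The $L_2$ method on the Euclidean ball}\label{sec:ball}

\subsection{Generalities}

Let $B$ be the closed Euclidean unit ball of $\R^n$ and let $S=\partial B$, so that the outer unit normal at $x\in S$ is $x$. Smooth means $C^\infty$, up to the boundary. Fix a smooth even convex function $v:\R^n\to\R$. Let $\nu$ be the probability measure on $B$ with density $e^{-v}/\int_Be^{-v}$. Let $\sigma$ be the measure on $S$ with this same density with respect to surface measure (counting measure if $n=1$).

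The operator $\LL u=\Delta u-\langle\nabla v,\nabla u\rangle$ satisfies, for smooth $g,u:B\to\R$, Green's formula
\begin{equation}\label{eq:green}
\int_B\big(g\,\LL u+\langle\nabla g,\nabla u\rangle\big)\diff\nu=\int_S g\,\langle\nabla u,x\rangle\diff\sigma
\end{equation}
and Bochner's pointwise identity
\begin{equation}\label{eq:bochner}
\tfrac12\LL|\nabla u|^2=\|\nabla^2u\|_{\HS}^2+\langle\nabla^2v\,\nabla u,\nabla u\rangle+\langle\nabla\LL u,\nabla u\rangle.
\end{equation}
The first is the divergence theorem and the second follows by differentiation. We also use the classical existence theorem for the Neumann problem (see \cite[Section~6.7]{GT01} or \cite[Theorem~2.5]{KM18}): if $q:B\to\R$ and $\psi:S\to\R$ are smooth and $\int_Bq\diff\nu=\int_S\psi\diff\sigma$, then there is a smooth $u:B\to\R$ with $\LL u=q$ in $B$ and $\langle\nabla u,x\rangle=\psi$ on $S$.

\subsection{A trace inequality}

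Evenness enters the proof through the following lemma.

\begin{lemma}\label{lem:trace}
If $Y:B\to\R^n$ is smooth and $\langle Y,x\rangle=1$ on $S$, then $\int_B\|\nabla Y\|_{\HS}^2\diff\nu\geq\sigma(S)$.
\end{lemma}

\begin{proof}
Let $h:B\to\R$ be smooth with $\LL h=0$, and put $\Gamma=\frac12|\nabla h|^2$. Since $v$ is convex, \eqref{eq:bochner} gives $\LL\Gamma\geq0$. Apply \eqref{eq:green} first with $(g,u)=(\langle\nabla h,x\rangle,h)$ and then with $(g,u)=(\frac12(1-|x|^2),\Gamma)$ to get
\begin{equation}\label{eq:harm}
\int_S\langle\nabla h,x\rangle^2\diff\sigma-\int_B|\nabla h|^2\diff\nu
=\int_B\langle x,\nabla\Gamma\rangle\diff\nu
=\int_B\frac{1-|x|^2}{2}\,\LL\Gamma\diff\nu\geq0.
\end{equation}

Since $v$ is even, $\int_Sx_i\diff\sigma=0$ for $i=1,\dots,n$. Hence there are smooth functions $h_i$ with $\LL h_i=0$ in $B$ and $\langle\nabla h_i,x\rangle=x_i$ on $S$. Summing \eqref{eq:harm} over $i$ gives $\sum_i\int_B|\nabla h_i|^2\diff\nu\leq\sigma(S)$. By \eqref{eq:green} and the Cauchy--Schwarz inequality,
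\[
\sigma(S)=\sum_{i=1}^n\int_SY_i\,x_i\diff\sigma=\sum_{i=1}^n\int_B\langle\nabla Y_i,\nabla h_i\rangle\diff\nu\leq\bigg(\int_B\|\nabla Y\|_{\HS}^2\diff\nu\bigg)^{1/2}\sigma(S)^{1/2}.\qedhere
\]
\end{proof}

\section{Log-concavity of marginals over balls}\label{sec:marg}

By Pr\'ekopa's theorem, the function $J$ below is log-concave in $(t,r)$. Evenness makes it log-concave in $(t,\log r)$.

\begin{proposition}\label{prop:ball}
Let $f:\R^{n+1}\to\R_+$ be log-concave with every $f(t,\cdot)$ even, and set
\[
J(t,r)\eqdef\int_{rB}f(t,x)\diff x.
\]
Then, for all $t_0,t_1\in\R$, $r_0,r_1\in[0,\infty)$ and $\lambda\in(0,1)$,
\begin{equation}\label{eq:ball}
J\big((1-\lambda)t_0+\lambda t_1,\ r_0^{1-\lambda}r_1^\lambda\big)\geq J(t_0,r_0)^{1-\lambda}J(t_1,r_1)^\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Write $f=e^{-V}$, where $V:\R^{n+1}\to(-\infty,\infty]$ is convex.

\medskip
\noindent{\bf Step 1.} \emph{The case where $V$ is finite and smooth.}

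\smallskip
We show that the smooth function $-\log J(t,e^s)$ has a nonnegative Hessian at each point $(t_0,s_0)$. It suffices to test the directions $(a,1)$ with $a\in\R$, since their multiples are dense in $\R^2$. Replace $V$ by $V(t_0+at,e^{s_0}x)$ and rescale the domain of integration to $B$; the Jacobian is log-affine in $t$. The claim becomes $\alpha''(0)\geq0$, where
\[
\alpha(t)\eqdef-\log\int_Be^{-G(t,x)}\diff x\qquad\text{and}\qquad G(t,x)\eqdef V(t,e^tx).
\]

We use the notation of Section~\ref{sec:ball} with $v=V(0,\cdot)=G(0,\cdot)$, and evaluate all derivatives of $G$ at $t=0$. Put $q=\partial_tG$, and let $u$ solve
\[
\LL u=q-\int_Bq\diff\nu\ \text{ in }B,\qquad\langle\nabla u,x\rangle=0\ \text{ on }S.
\]
By \eqref{eq:green}, $\mathrm{Var}_\nu(q)=\int_Bq\,\LL u\diff\nu=-\int_B\langle\nabla q,\nabla u\rangle\diff\nu$. Differentiating under the integral sign,
\begin{equation}\label{eq:second}
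\alpha''(0)=\int_B\partial_{tt}G\diff\nu-\mathrm{Var}_\nu(q)=\int_B\big(\partial_{tt}G+\langle\nabla q,\nabla u\rangle\big)\diff\nu.
\end{equation}
The field $\nabla u$ is tangent to $S$, so we may differentiate the boundary condition along it. This gives $\langle\nabla^2u\,\nabla u,x\rangle=-|\nabla u|^2$ on $S$, and therefore $\int_B\frac12\LL|\nabla u|^2\diff\nu\leq0$ by \eqref{eq:green} with $g=1$. Add this nonpositive integral to the right-hand side of \eqref{eq:second} and expand it by \eqref{eq:bochner}. With $X=(1,\nabla u)$, we obtain
\begin{equation}\label{eq:lower}
\alpha''(0)\geq\int_B\Big(\big\langle\nabla^2_{(t,x)}G\,X,X\big\rangle+\|\nabla^2u\|_{\HS}^2\Big)\diff\nu.
\end{equation}

For fixed $x,p\in\R^n$ we have $G(t,x+tp)=V(\gamma(t))$, where $\gamma(t)=(t,e^t(x+tp))$. Since $V$ is convex and $\gamma''(0)=(0,x+2p)$, the chain rule gives $(V\circ\gamma)''(0)\geq\langle\nabla v(x),x+2p\rangle$. Taking $p=\nabla u(x)$ and integrating,
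\[
\int_B\big\langle\nabla^2_{(t,x)}G\,X,X\big\rangle\diff\nu\geq\int_B\langle\nabla v,x+2\nabla u\rangle\diff\nu=\int_B(n+2\Delta u)\diff\nu-\sigma(S),
\]
where the equality is \eqref{eq:green} for $g=1$ and the function $\frac12|x|^2+2u$. Hence \eqref{eq:lower} yields
\[
\alpha''(0)\geq\int_B\|\mathrm{Id}+\nabla^2u\|_{\HS}^2\diff\nu-\sigma(S),
\]
which is nonnegative by Lemma~\ref{lem:trace} applied to $Y=x+\nabla u$.

\medskip
\noindent{\bf Step 2.} \emph{The general case.}

\smallskip
Replacing $f$ by $f((1-t)t_0+tt_1,x)$, we may take $t_0=0$ and $t_1=1$. We may also assume that the right-hand side of \eqref{eq:ball} is positive. The sections at $t=0$ and $t=1$ of the convex set $D=\{V<\infty\}$ are then neighborhoods of the origin, so $(\lambda,0)$ is interior to $D$.

The lower semicontinuous envelope $\overline V\leq V$ is even in $x$, agrees with $V$ outside $\partial D$, and is the supremum of a sequence of affine functions $\ell_1,\ell_2,\dots$ (see \cite[Theorems~7.4 and~12.1]{Roc70}). The functions
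\[
V_k(t,x)\eqdef\frac1k\log\sum_{j=1}^k\big(e^{k\ell_j(t,x)}+e^{k\ell_j(t,-x)}\big)
\]
are smooth, convex and even in $x$. They satisfy $V_k\geq\ell_1$ and converge pointwise to $\overline V$. By Step~1 and dominated convergence, \eqref{eq:ball} holds for $e^{-\overline V}$, and all its terms are finite. Passing from $\overline V$ to $V$ can only decrease the right-hand side. It leaves the left-hand side unchanged: each ray from $(\lambda,0)$ meets $\partial D$ at most once, so $\overline V(\lambda,\cdot)=V(\lambda,\cdot)$ almost everywhere.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:log}}\label{sec:proof}

\subsection{From balls to weights}

The hypothesis on $w$ says that the level sets of the weight are balls whose radii depend log-concavely on the level of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
A change of variables gives $A(t)=\int_{\R^n}f(t,y)\,e^{-w(|y|/c(t))}\diff y$. If $w$ is constant on $(0,\infty)$, the claim is Pr\'ekopa's theorem. Otherwise $w(r)\to\infty$ as $r\to\infty$, so
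\[
R(z)\eqdef\sup\{r>0:\ w(r)\leq z\},\qquad\text{with }\sup\varnothing=0,
\]
is finite for every $z\in\R$. The function $R$ is log-concave, because $w(r_0)\leq z_0$ and $w(r_1)\leq z_1$ imply $w(r_0^{1-\lambda}r_1^\lambda)\leq(1-\lambda)z_0+\lambda z_1$. Since $w$ is nondecreasing and $e^{-w(r)}=\int_\R\mathbf 1_{\{w(r)\leq z\}}e^{-z}\diff z$, Tonelli's theorem gives
\[
A(t)=\int_\R J\big(t,c(t)R(z)\big)\,e^{-z}\diff z.
\]
Now $c(t)R(z)$ is log-concave in $(t,z)$ and $J(t,r)$ is nondecreasing in $r$. So the integrand is log-concave on $I\times\R$ by \eqref{eq:ball}, and Pr\'ekopa's theorem completes the proof.
\end{proof}

\subsection{From log-concavity to concavity}

It remains to choose $f$ and $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t_0,t_1$ such that $a=\varphi(t_0)$ and $b=\varphi(t_1)$ are positive. For $\theta\in[0,1]$ put
\[
c(\theta)=\frac{1-\theta}{a}+\frac{\theta}{b},\qquad
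\tau(\theta)=\frac{1-\theta}{a}\,t_0+\frac{\theta}{b}\,t_1,\qquad
\Psi(\theta,y)=c(\theta)\,\Phi\bigg(\frac{\tau(\theta)}{c(\theta)},\frac{y}{c(\theta)}\bigg).
\]
The homogeneous extension $(c,\xi)\mapsto c\,\Phi(\xi/c)$ of $\Phi$ is concave on the convex cone $\{c>0,\ \xi\in c\,\Omega\}$, and $\Psi$ is its composition with an affine map. Thus $\Psi$ is nonnegative and concave on a convex domain. Consequently $f=\Psi^\beta$, extended by zero, is log-concave on $\R^{n+1}$, and it is even in $y$. The positive affine function $c$ is log-concave as well. By Theorem~\ref{thm:log},
\[
A(\theta)=c(\theta)^n\int_{\R^n}f\big(\theta,c(\theta)x\big)\diff\mu(x)=\bigg(c(\theta)\,\varphi\Big(\frac{\tau(\theta)}{c(\theta)}\Big)\bigg)^{\beta+n}
\]
is log-concave on $[0,1]$. Since $A(0)=A(1)=1$, we get $A\geq1$ on $[0,1]$.

Given $\lambda\in(0,1)$, let $m=(1-\lambda)a+\lambda b$ and $\theta=\lambda b/m$. Then $c(\theta)=1/m$ and $\tau(\theta)/c(\theta)=(1-\lambda)t_0+\lambda t_1$, so the inequality $A(\theta)\geq1$ reads
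\[
\varphi\big((1-\lambda)t_0+\lambda t_1\big)\geq m=(1-\lambda)\varphi(t_0)+\lambda\varphi(t_1).
\]
Hence $\{\varphi>0\}$ is an interval on which $\varphi$ is concave. Adjoining an endpoint at which $\varphi$ vanishes preserves concavity, because $\varphi\geq0$.
\end{proof}

\section{Further remarks}\label{sec:last}

\subsection{The log-concavity principle and the B-inequality}

For a symmetric convex body $K$, Theorem~\ref{thm:log} with $f(t,x)=\mathbf 1_K(x)$ and $c(t)=e^{-t}$ shows that $t\mapsto\mu(e^tK)$ is log-concave. This is the B-inequality of \cite{CR23}. Its extension \cite[Theorem~4]{CE25} states that $t\mapsto\int e^{-V(t,x)}\diff\mu(x)$ is log-concave if $V$ is $C^2$, even in $x$, and satisfies, for some $\kappa\in[0,1]$,
\[
\forall\ (\eta,p)\in\R\times\R^n,\qquad\big\langle\nabla^2V(\eta,p),(\eta,p)\big\rangle\geq\kappa\,\big\langle\nabla_xV,\ \eta^2x+2\eta p\big\rangle.
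\]
This too follows from Theorem~\ref{thm:log}, the integrals being assumed finite. Taking $\eta=0$ shows that the even function $V(t,\cdot)$ is convex, so $\langle\nabla_xV,x\rangle\geq0$. When $(t,y)$ moves along a line at constant speed, $x=e^{-\kappa t}y$ satisfies $x''=-2\kappa t'x'-\kappa^2(t')^2x$. The second derivative of $V(t,x)$ along this motion is therefore at least $(\kappa-\kappa^2)(t')^2\langle\nabla_xV,x\rangle\geq0$. Thus $f(t,y)=\exp(-V(t,e^{-\kappa t}y))$ is log-concave, and we conclude by taking $c(t)=e^{\kappa t}$.

\subsection{Other symmetries and other weights}

Lemma~\ref{lem:trace} uses evenness only through $\int_Sx\diff\sigma=0$. This also holds if $v$ is invariant under a finite group $H\subseteq O(n)$ with no nonzero fixed vector, such as the symmetry group of a regular simplex. Theorems~\ref{thm:main} and~\ref{thm:log} therefore remain true with $H$-invariance in $x$ in place of evenness. The only change in the proof is to sum over $H$ in the definition of $V_k$.

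The rotational invariance of $\mu$, on the other hand, is essential for the reduction to balls. In \cite{CE25} the conclusion of Theorem~\ref{thm:main} is also obtained for any weight assumed to satisfy a spectral condition called hereditary convexity. Our proof bypasses that condition and does not address which weights satisfy it.

\end{document}
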